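\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Sing}{\mathrm{Sing}}

\title{Deformations and smoothings of singular Lagrangian subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
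Voisin proved that the deformations of a pair $(X,L)$, where $L$ is a Lagrangian submanifold of an irreducible symplectic manifold $X$, are unobstructed and are controlled by the restriction map on second cohomology. We extend this theorem to singular $L$. It holds for the locally trivial deformations of every Lagrangian subvariety with Du Bois singularities, and for all deformations if the singularities are rational. If $L$ is a semi-log canonical local complete intersection, we prove that it is locally a product of nodal curves, that all deformations of the pair are unobstructed, and that the smoothing parameters of the nodes are subject to a single linear condition in cohomology. This gives necessary and sufficient conditions for $L$ to be smoothable, in $X$ or in a deformation of $X$.
\end{abstract}

\section{Introduction and notations}

Deformation is one of the few ways to find Lagrangian subvarieties in a general polarized irreducible symplectic manifold. The subvarieties that one can write down on special manifolds are often singular or reducible, so one needs to know in which directions they deform, and when they can be smoothed.

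Throughout, $X$ is an irreducible symplectic manifold of dimension $2n$, with symplectic form $\sigma$. A \textit{Lagrangian subvariety} is a reduced closed subspace $\iota:L\hookrightarrow X$ of pure dimension $n$, possibly reducible, such that $\sigma$ restricts to zero on $L_{\reg}$. It is projective, even if $X$ is not (Theorem 1.1 of \cite{Le}). We denote by $I$ its ideal sheaf and by $\nu:\widetilde{L}\longrightarrow L$ a projective resolution of singularities. We also write $\nu^{*}$ for the pull-back from $X$ to $\widetilde{L}$, and we put
$$V_{L}:=\nu^{*}H^{2}(X,\C)\subseteq H^{2}(\widetilde{L},\C),\qquad q(L):=b_{1}(L)-h^{1}(L,\OO_{L}).$$

We choose a relative symplectic form $(\sigma_{s})$ on the Kuranishi family over the germ $\Def(X)$, and we view $[\sigma_{s}]$ as a class in $H^{2}(X,\C)$. Let $\DD$ be the germ at $[L]$ of the relative Douady space of this family. Let $\DD^{lt}\subseteq\DD$ be the largest subgerm over which the universal subspace is a locally trivial deformation of $L$ (see \cite{FK}). The smooth case was settled in \cite{Vo}:

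\begin{thm}
\label{thm:voisin}(\textbf{Voisin}). If $L$ is smooth, then $\DD$ is smooth, and it maps submersively onto the submanifold $\{s\,|\,\iota^{*}[\sigma_{s}]=0\}$ of $\Def(X)$, whose codimension is $\dim V_{L}$.
\end{thm}

The problem of extending Theorem \ref{thm:voisin} to singular subvarieties was taken up by C. Lehn \cite{Le}. He solved it for the locally trivial deformations of subvarieties with simple normal crossings, and obtained partial results in general. Recently H\"oring, Lazi\'c and Lehn \cite{HLL} proved an unobstructedness theorem in the normal crossing setting, and used it to smooth normal crossing Lagrangian subvarieties of corank one with torsion canonical sheaf. The local theory is due to Givental \cite{Gi} and to Sevenheck and van Straten \cite{SvS}.

Our first result replaces normal crossings by arbitrary Du Bois singularities. Recall that rational singularities and semi-log canonical singularities are Du Bois (see Chapter 6 of \cite{Ko}).

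\begin{thm}
\label{thm:db}Let $L\subseteq X$ be a Lagrangian subvariety with Du Bois singularities.
\begin{enumerate}
 \item The germ $\DD^{lt}$ is smooth. It maps submersively, with fibres of dimension $q(L)$, onto the submanifold $\{s\,|\,\nu^{*}[\sigma_{s}]=0\}$ of $\Def(X)$, whose codimension is $\dim V_{L}$.
 \item If the singularities of $L$ are rational, then $\DD=\DD^{lt}$.
\end{enumerate}
\end{thm}

Point 1 already fails for a cuspidal curve on a K3 surface (Remark \ref{rem:cusp}). To go beyond locally trivial deformations we consider local complete intersections, for which we find a normal form.

\begin{defn}
\label{defn:nodal}A Lagrangian subvariety $L$ is \emph{nodal} if near each of its points there are coordinates $x_{1},y_{1},\dots,x_{n},y_{n}$ on $X$ and an integer $0\leq k\leq n$ such that
$$\sigma=\sum_{a=1}^{n}dx_{a}\wedge dy_{a},\qquad I=(x_{1}y_{1},\dots,x_{k}y_{k},x_{k+1},\dots,x_{n}).$$
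\end{defn}

\begin{thm}
\label{thm:normal}A Lagrangian subvariety is a semi-log canonical local complete intersection if and only if it is nodal.
\end{thm}

Normal crossings are the case $k\leq 1$. Larger values of $k$ occur, for instance, on the compactified Jacobians of nodal curves on a K3 surface. Theorem \ref{thm:normal} is proved in Section 2. Its conclusion recalls the normal form of Vey \cite{Ve} for non-degenerate integrable systems, but here neither commuting equations nor non-degeneracy are assumed.

Let now $L$ be nodal, and take for $\nu$ the normalization. At the origin $p$ of a chart as above, the $2^{k}$ branches of $L$ are the vertices of a cube, two branches being adjacent if they meet in codimension one. A \textit{node} at $p$ is a pair of opposite facets of this cube, and these facets are its two \textit{sides}. In the chart, the nodes are the indices $a\leq k$, with sides $\{x_{a}=0\}$ and $\{y_{a}=0\}$. The pairs formed by a point of $L$ and a node at this point make up a compact complex space $Z$, which over the chart is the disjoint union of the spaces $L\cap\{x_{a}=y_{a}=0\}$. The choice of a side defines an \'etale double cover of $Z$.

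A connected component of $Z$ is \textit{two-sided} if this cover is trivial over it. Let $Z_{1},\dots,Z_{r}$ be the two-sided components, and choose a positive side on each of them. Using the substitution $(x_{a},y_{a})\mapsto(y_{a},-x_{a})$, we always arrange that the positive side is $\{x_{a}=0\}$. Each $Z_{j}$ defines a divisor $\Delta_{j}$ on $\widetilde{L}$: a node $a$ belonging to $Z_{j}$ contributes $\mathrm{div}(y_{a})$ on the branches of its positive side, and $-\mathrm{div}(x_{a})$ on the other branches. Our main result is the following:

\begin{thm}
\label{thm:main}Let $L\subseteq X$ be a Lagrangian subvariety which is a semi-log canonical local complete intersection.
\begin{enumerate}
 \item The germ $\DD$ is smooth. It carries holomorphic functions $t_{1},\dots,t_{r}$ which, together with the projection to $\Def(X)$, define a submersion with fibres of dimension $q(L)$ onto the germ of submanifold
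 $$P:=\Big\{(s,t)\in\Def(X)\times(\C^{r},0)\,\Big|\,\nu^{*}[\sigma_{s}]=2\pi i\sum_{j=1}^{r}t_{j}[\Delta_{j}]\Big\}.$$
 \item The subvariety corresponding to a point of $\DD$ is smooth if and only if every component of $Z$ is two-sided and no $t_{j}$ vanishes at that point.
 \item The image of $\DD$ in $\Def(X)$ is smooth, and its codimension is the rank of
 $$H^{2}(X,\C)\longrightarrow H^{2}(\widetilde{L},\C)/\langle[\Delta_{1}],\dots,[\Delta_{r}]\rangle.$$
\end{enumerate}
\end{thm}

This yields a smoothing criterion of the same shape as the one of Friedman \cite{Fr} for nodal Calabi-Yau threefolds.

\begin{cor}
\label{cor:smooth}Let $L$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
 \item The Douady space of $X$ is smooth at $[L]$, of dimension
 $$q(L)+\dim\Big\{c\in\C^{r}\,\Big|\,\sum c_{j}[\Delta_{j}]=0\Big\}.$$
 \item $L$ is smoothable in $X$ if and only if every component of $Z$ is two-sided and $\sum c_{j}[\Delta_{j}]=0$ for some $c\in(\C^{*})^{r}$.
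 \item $L$ is smoothable in a deformation of $X$ if and only if every component of $Z$ is two-sided and $\sum c_{j}[\Delta_{j}]\in V_{L}$ for some $c\in(\C^{*})^{r}$.
\end{enumerate}
\end{cor}

Theorems \ref{thm:db} and \ref{thm:main} are proved together in Section 3. We glue local models by Hamiltonian automorphisms, as Kaledin and Verbitsky \cite{KV} do for deformations of symplectic manifolds. The obstruction then lies in $H^{1}(L,\OO_{L}/\C)$. The Du Bois property embeds this group in $H^{2}(L,\C)$, where the obstruction can be computed exactly. Hodge theory shows that the deformations so obtained fill up the tangent space of the Douady space.

\section{Lagrangian singularities}

This section is local. In section 2.1 we integrate closed $1-$forms on seminormal spaces, and in section 2.2 we prove Theorem \ref{thm:normal}.

For a function $F$ on $X$ we define the vector field $\xi_{F}$ by $i_{\xi_{F}}\sigma=dF$. As $L$ is reduced and Lagrangian, $\xi_{F}$ preserves $I$ if and only if $F_{|L}$ is locally constant.

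\subsection{Closed forms on seminormal spaces}

We use two properties of a projective variety $L$ with Du Bois singularities: it is seminormal, and the map $H^{1}(L,\C)\longrightarrow H^{1}(L,\OO_{L})$ is onto (see Chapter 6 of \cite{Ko}). The first one says that a continuous function which is holomorphic on $L_{\reg}$ is holomorphic. It has the following consequence:

\begin{lem}
\label{lem:poincare}Suppose that $L$ is seminormal. Let $\eta$ be a holomorphic $1-$form on $X$ near $p\in L$, whose restriction to $L_{\reg}$ is closed. Then $\eta_{|L_{\reg}}=df$ near $p$, for some $f\in\OO_{L,p}$.
\end{lem}

\begin{proof}
The form $\nu^{*}\eta$ is closed, and its integral along any path in $\nu^{-1}(p)$ is zero. As $\nu$ is proper, over a small neighborhood of $p$ it has a primitive $\widetilde{f}$ vanishing on $\nu^{-1}(p)$.

Let $p_{1},p_{2}$ be the projections of $\widetilde{L}\times_{L}\widetilde{L}$. Since $\nu p_{1}=\nu p_{2}$, the function $p_{1}^{*}\widetilde{f}-p_{2}^{*}\widetilde{f}$ has zero differential on the smooth locus of each reduced irreducible component. Hence it is locally constant. It vanishes over $p$, and so it vanishes over a neighborhood of $p$. Thus $\widetilde{f}$ descends to a continuous function on $L$, which is holomorphic by seminormality.
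\end{proof}

\subsection{Proof of Theorem \ref{thm:normal}}

A nodal subvariety is a local complete intersection with normal crossings in codimension one. Its normalization is smooth and the conductor is a normal crossing divisor, so it is semi-log canonical.

For the converse we lift vector fields to a resolution. This idea comes from the work on the Lipman-Zariski conjecture for log canonical spaces and pairs (see \cite{Dr}, \cite{GK}, \cite{Be}).

\begin{proof}
We work with analytic germs at $p\in L$, and $\mm$ is the maximal ideal of $\OO_{X,p}$.

\textit{Step 1}: we can suppose $I\subseteq\mm^{2}$. Indeed, if $f\in I$ and $df(p)\neq 0$, choose Darboux coordinates with $x_{n}=f$. The field $\xi_{f}=-\partial/\partial y_{n}$ preserves $I$, so that $L$ is the product of the line $\{x_{n}=0\}\subseteq\C^{2}$ and of a Lagrangian germ in $\C^{2n-2}$. The latter is again a semi-log canonical complete intersection, and we conclude by induction on $n$.

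\textit{Step 2}: a logarithmic frame. Write $I=(f_{1},\dots,f_{n})\subseteq\mm^{2}$ and $\xi_{j}:=\xi_{f_{j}}$. These fields are tangent to $L$ and vanish at $p$. The residue $\Omega$ of $\sigma^{n}/(f_{1}\cdots f_{n})$ generates $\omega_{L}$. Computing in Darboux coordinates at a smooth point of $L$, we see that $\Omega(\xi_{1},\dots,\xi_{n})$ is a non-zero constant.

Blow up $p$, and then apply functorial resolution and principalization \cite{Wl}. We get a resolution $\pi:Y\longrightarrow L$ which is a composition of blow-ups with centres over $\Sing(L)$. The reduced preimage $E$ of $\Sing(L)$ is a simple normal crossing divisor, and $\pi^{-1}(p)$ is a union of components of $E$.

The flows of the $\xi_{j}$ fix $p$, hence they lift to $Y$ and preserve $E$. So the $\xi_{j}$ lift to sections of $T_{Y}(-\log E)$. As $L$ is semi-log canonical, $\pi^{*}\Omega$ is a section of $\Omega^{n}_{Y}(\log E)$. Its value on $\xi_{1},\dots,\xi_{n}$ is a unit, so that these fields form a frame of $T_{Y}(-\log E)$.

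\textit{Step 3}: there is a point $w\in\pi^{-1}(p)$ lying on $n$ components of $E$. Let $W\subseteq\pi^{-1}(p)$ be a minimal stratum of $E$. It is a connected component of an intersection $E_{1}\cap\dots\cap E_{l}$, it meets no other component of $E$, and it is smooth and projective. In the residue sequence
$$0\longrightarrow\Omega^{1}_{W}\longrightarrow\Omega^{1}_{Y}(\log E)_{|W}\longrightarrow\OO_{W}^{\oplus l}\longrightarrow 0$$
the middle term is trivial, so the last map is onto on global sections. The coboundary sends the $j-$th basis vector to a non-zero multiple of $c_{1}(\OO_{Y}(E_{j})_{|W})$. Hence every divisor supported on $E$ is numerically trivial on $W$. By the construction of $\pi$, one such divisor is $\pi-$ample. Therefore $W$ is a point $w$, and $l=n$.

\textit{Step 4}: a non-resonant field. Let $z_{1},\dots,z_{n}$ be coordinates at $w$ with $E=\{z_{1}\cdots z_{n}=0\}$, and let $a_{1},\dots,a_{n}$ be positive real numbers which are linearly independent over $\Q$. By Step 2 there is a linear combination $f$ of the $f_{j}$ such that $\xi:=\xi_{f}$ lifts to
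$$\sum_{j}(a_{j}+\varepsilon_{j})z_{j}\frac{\partial}{\partial z_{j}},\qquad\varepsilon_{j}(w)=0.$$
Let $v$ be the monomial valuation at $w$ with $v(z_{j})=a_{j}$. If $h\in\OO_{X,p}$ and $v(h)<\infty$, then $v(\xi(h)-v(h)h)>v(h)$. The ideal $\{g\,|\,v(g)>v(h)\}$ is $\xi-$stable and contains a power of $\mm$. It follows that $v(h)$ is an eigenvalue of $\xi$ on some $\OO_{X,p}/\mm^{N}$, hence a sum of eigenvalues of $\xi$ on $\mm/\mm^{2}$. The latter are of the form $\pm\rho_{1},\dots,\pm\rho_{n}$, since $\xi$ is Hamiltonian.

As $\pi$ is a composition of blow-ups, each $z_{j}$ is approximated to any order by quotients of elements of $\OO_{L,p}$. Thus each $a_{j}$ is a difference of two values $v(h)$, and lies in the $\Q-$span of the $\rho_{j}$. We conclude that $\rho_{1},\dots,\rho_{n}$ are linearly independent over $\Q$.

Moreover, $\xi$ acts as zero on $I/\mm I$. Indeed, if $\xi(f_{j})=\sum_{l}c_{l}f_{l}$, then $[\xi,\xi_{j}]=\pm\sum_{l}c_{l}\xi_{l}$ on $L$. A bracket of two logarithmic fields is zero in the fibre of $T_{Y}(-\log E)$ at $w$, so that $c_{l}(p)=0$ for every $l$.

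\textit{Step 5}: the equations. Choose formal coordinates in which the semisimple part of the derivation $\xi$ is
$$\xi_{ss}=\sum_{j}\rho_{j}\Big(x_{j}\frac{\partial}{\partial x_{j}}-y_{j}\frac{\partial}{\partial y_{j}}\Big).$$
It preserves the completed ideal $\widehat{I}$, and it acts as zero on $\widehat{I}/\mm\widehat{I}$. So the weight zero parts of $f_{1},\dots,f_{n}$ generate $\widehat{I}$. By Step 4 they are power series in the products $\mu_{j}:=x_{j}y_{j}$. As $\widehat{\OO}_{X,p}$ is flat over $\C[[\mu_{1},\dots,\mu_{n}]]$, they generate an ideal of height $n$ in this subring, and this ideal contains a power of each $\mu_{j}$. But $\widehat{I}$ is radical, hence $\widehat{I}=(\mu_{1},\dots,\mu_{n})$. Applying Artin approximation \cite{Ar} to the equations $x_{j}y_{j}=\sum_{l}b_{jl}f_{l}$, we get holomorphic coordinates such that $I=(x_{1}y_{1},\dots,x_{n}y_{n})$.

\textit{Step 6}: the symplectic form. This is Moser's argument, as in \cite{Gi}. Now $L$ is a union of $2^{n}$ coordinate subspaces. They are all Lagrangian, so the value of $\sigma$ at $p$ is a combination of the $dx_{j}\wedge dy_{j}$. Rescaling the $x_{j}$, we can suppose that it is $\sigma_{0}:=\sum dx_{j}\wedge dy_{j}$. For $0\leq u\leq 1$ the form $\sigma_{u}:=(1-u)\sigma_{0}+u\sigma$ is symplectic near $p$, and $L$ is Lagrangian for it.

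The radial homotopy gives a primitive $\theta$ of $\sigma-\sigma_{0}$ which vanishes at $p$ and restricts to zero on every branch of $L$. The fields $v_{u}$ defined by $i_{v_{u}}\sigma_{u}=-\theta$ then vanish at $p$ and are tangent to every branch. Their flow preserves $L$ and pulls $\sigma$ back to $\sigma_{0}$.
\end{proof}

\section{Deformations of Lagrangian subvarieties}

In section 3.1 we single out a class of deformations given by explicit local models. In section 3.2 we compute the obstruction to extending them, and in section 3.3 we show that they account for all first order deformations. The main theorems follow in section 3.4, and section 3.5 contains an application and some examples.

We treat two cases at the same time.
\begin{enumerate}
 \item[(T)] $L$ has Du Bois singularities, and we keep them fixed. In this case we set $r=0$, so that all sums over $j$ are empty.
 \item[(N)] $L$ is nodal, and we allow the nodes to be smoothed.
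\end{enumerate}
Notice that $L$ has Du Bois singularities in case (N) too.

\subsection{Standard deformations}

Let $(A,\mm_{A})$ be a local Artin $\C-$algebra. A morphism $\Spec A\longrightarrow\Def(X)$ gives a deformation $(X_{A},\sigma_{A})$ of $(X,\sigma)$, and a class $[\sigma_{A}]\in H^{2}(X,A)$. Differential forms are always relative to $A$.

If $L_{A}\subseteq X_{A}$ is a flat deformation of $L$, we write $L_{A}^{\reg}$ for its open subspace supported on $L_{\reg}$. A section of $\OO_{L_{A}}$ whose differential vanishes on $L_{A}^{\reg}$ is a locally constant function from $L$ to $A$. This is clear for $A=\C$, and follows in general by induction on the length of $A$.

\begin{defn}
A flat deformation $L_{A}\subseteq X_{A}$ is \emph{standard} if it is covered by \emph{standard charts}, which are defined as follows.
\begin{enumerate}
 \item[(T)] A standard chart is a local isomorphism of $(X_{A},\sigma_{A},L_{A})$ with $(X,\sigma,L)\times\Spec A$ which is the identity modulo $\mm_{A}$.
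 \item[(N)] A standard chart is a system of local coordinates on $X_{A}$ such that $\sigma_{A}=\sum dx_{a}\wedge dy_{a}$ and $L_{A}$ has equations
 $$x_{a}y_{a}=\tau_{a}\quad(a\leq k),\qquad x_{b}=0\quad(b>k),$$
 for some constants $\tau_{a}\in\mm_{A}$.
\end{enumerate}
\end{defn}

We attach to a standard chart a primitive $\lambda$ of $\sigma_{A}$. In case (T) we take a primitive of $\sigma$ which restricts to zero on $L_{\reg}$; it exists locally by Lemma \ref{lem:poincare}. In case (N) we take $\lambda=\sum x_{a}dy_{a}$.

For the rest of section 3.1 we are in case (N). For $a\leq k$, exactly one of $x_{a}$ and $y_{a}$ is invertible at a point of $L_{A}^{\reg}$. We put $w_{a}:=y_{a}$ where $y_{a}$ is invertible, and $w_{a}:=x_{a}^{-1}$ where $x_{a}$ is invertible. Setting $\omega_{a}:=d\log w_{a}$, we have
\begin{equation}
\label{eq:lambda}\lambda_{|L_{A}^{\reg}}=\sum_{a\leq k}\tau_{a}\omega_{a}.
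\end{equation}
Contraction with $\sigma_{A}$ identifies the normal sheaf of $L_{A}$ with a sheaf $\NN_{A}$ of $1-$forms on $L_{A}^{\reg}$. In a standard chart it is the free $\OO_{L_{A}}-$module with basis $\omega_{1},\dots,\omega_{k},dy_{k+1},\dots,dy_{n}$. For normal crossings, this relation between the normal bundle and logarithmic forms appears in \cite{HLL}.

Let $a$ be a node at $p$, i.e. $x_{a}(p)=y_{a}(p)=0$. Choose a branch of $L$ contained in $\{x_{a}=0\}$, and in it a small positive loop $\gamma_{a}\subseteq L_{\reg}$ around the divisor $y_{a}=0$. A closed $1-$form on $L_{A}^{\reg}$ has periods in $A$, and $\int_{\gamma_{a}}\omega_{b}=2\pi i\delta_{ab}$.

\begin{lem}
\label{lem:logpoincare}Every closed section of $\NN_{A}$ near $p$ is of the form $df+\sum c_{a}\omega_{a}$, where $f\in\OO_{L_{A},p}$, $c_{a}\in A$, and $a$ runs over the nodes at $p$. In particular, it is of the form $df$ if its periods along the $\gamma_{a}$ vanish.
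\end{lem}

\begin{proof}
By flatness and induction on the length, we can suppose $A=\C$. Let $\eta=\sum g_{a}\omega_{a}+\sum g_{b}dy_{b}$ be closed, and let $a$ be a node at $p$. The restriction of $g_{a}$ to a component of $L\cap\{x_{a}=y_{a}=0\}$ is a residue of $\eta$, so it is constant. Hence $g_{a}-g_{a}(p)\in(x_{a},y_{a})$. Since $x_{a}\omega_{a}=-dx_{a}$ and $y_{a}\omega_{a}=dy_{a}$, the form $\eta-\sum g_{a}(p)\omega_{a}$, with the sum taken over the nodes at $p$, is the restriction of a holomorphic form on $X$. Lemma \ref{lem:poincare} applies to it.
\end{proof}

We now compare two standard charts of the same $L_{A}$. The objects attached to the second one carry a tilde.

\begin{lem}
\label{lem:compare}Let $a$ be a node at $p$, labelled in the two charts so that the sides $\{x_{a}=0\}$ and $\{\widetilde{x}_{a}=0\}$ agree.
\begin{enumerate}
 \item We have $\widetilde{\tau}_{a}=\tau_{a}$.
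 \item The reduction of $\widetilde{w}_{a}/w_{a}$ modulo $\mm_{A}$ is a unit of $\OO_{L,p}$.
 \item Choose a logarithm of this unit, and let $\log(\widetilde{w}_{a}/w_{a})$ be the logarithm on $L_{A}^{\reg}$ which lifts it. Then $\tau_{a}\log(\widetilde{w}_{a}/w_{a})\in\OO_{L_{A},p}$.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{eq:lambda}) we have $2\pi i\tau_{a}=\int_{\gamma_{a}}\lambda$. As $\widetilde{\lambda}-\lambda$ is exact near $p$, point 1 follows.

We drop the index $a$. The form $\widetilde{\omega}-\omega$ is a closed section of $\NN_{A}$ with zero periods, so it is the differential of some $\ell\in\OO_{L_{A},p}$. In a suitable neighborhood of $p$, the open subsets $U^{+}:=\{y\neq 0\}$ and $U^{-}:=\{x\neq 0\}$ of $L$ are connected. On each of them $e^{-\ell}\widetilde{w}/w$ is a section of $\OO_{L_{A}}$ with zero differential, hence a constant. So there are a unit $u\in\OO_{L_{A},p}$ and $c\in A^{*}$ such that
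$$\widetilde{w}/w=u\ \text{ on }U^{+},\qquad\widetilde{w}/w=cu\ \text{ on }U^{-}.$$

Modulo $\mm_{A}$ this gives $\widetilde{y}=uy$ and $\widetilde{x}=(cu)^{-1}x$ on $L$. On the Zariski tangent space of $L$ at a general point of $\{x=y=0\}$, the form $\sigma$ equals both $dx\wedge dy$ and $d\widetilde{x}\wedge d\widetilde{y}$. Hence $c\equiv 1$ modulo $\mm_{A}$, which proves point 2.

The function $g:=u^{-1}\widetilde{y}-y$ is zero on $U^{+}$. On $U^{-}$ it is equal to $(c-1)\tau/x$, because $xy=\widetilde{x}\widetilde{y}=\tau$. Write
$$g=g_{0}+\sum_{m>0}(g_{m}x^{m}+g_{-m}y^{m}),$$
where the coefficients are functions on the other factors of $L_{A}$. Expanding in $y$ on $U^{+}$ we find $g_{-1}=0$. Expanding in $x$ on $U^{-}$, the coefficient of $x^{-1}$ gives $(c-1)\tau=g_{-1}\tau=0$. Therefore $\tau\log c=0$, and $\tau\log(\widetilde{w}/w)=\tau\log u$ on both $U^{+}$ and $U^{-}$.
\end{proof}

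Exchanging the sides of a node changes the sign of $\tau_{a}$. So point 1 implies that $\tau_{a}=0$ along the components of $Z$ which are not two-sided, and that $\tau_{a}$ has a constant value $t_{j}\in\mm_{A}$ along $Z_{j}$. We call $t=(t_{1},\dots,t_{r})$ the \textit{parameters} of $L_{A}$.

Cover $L$ by standard charts $U_{\alpha}$, which we take to be polydiscs. Let $w_{\alpha,j}$ be the product of the $w_{a}$, over the nodes of $U_{\alpha}$ which belong to $Z_{j}$. Equation (\ref{eq:lambda}) becomes
\begin{equation}
\label{eq:lambda2}\lambda_{\alpha|L_{A}^{\reg}}=\sum_{j}t_{j}\,d\log w_{\alpha,j},
\end{equation}
and in this form it holds in case (T) as well. By point 2 of Lemma \ref{lem:compare}, the reductions of the quotients $w_{\alpha,j}/w_{\beta,j}$ form a cocycle of $\OO_{L}^{*}$. It defines a line bundle $\TT_{j}$ on $L$ such that $\nu^{*}\TT_{j}\simeq\OO_{\widetilde{L}}(\Delta_{j})$.

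\subsection{The obstruction class}

Let $A'\longrightarrow A$ be a surjection of local Artin algebras, whose kernel $J$ satisfies $\mm_{A'}J=0$. Let $(X_{A'},\sigma_{A'})$ be given by a morphism $\Spec A'\longrightarrow\Def(X)$.

\begin{prop}
\label{prop:obs}Let $L_{A}\subseteq X_{A}$ be a standard deformation with parameters $t$, and let $t'\in\mm_{A'}^{\oplus r}$ be a lift of $t$. Then $L_{A}$ lifts to a standard deformation in $X_{A'}$ with parameters $t'$ if and only if
\begin{equation}
\label{eq:period}\iota^{*}[\sigma_{A'}]=2\pi i\sum_{j}t'_{j}\,c_{1}(\TT_{j})\qquad\text{in }H^{2}(L,A').
\end{equation}
\end{prop}

\begin{proof}
Let $\mathscr{S}$ be the sheaf on $L$ of local standard lifts of $L_{A}$ with parameters $t'$.

\textit{Step 1}: $\mathscr{S}$ has local sections. It is enough to lift a local symplectic trivialization of $X_{A}$ to one of $X_{A'}$, and then to use the local model. An arbitrary lift of the trivialization respects the symplectic forms up to a closed $2-$form with coefficients in $J$. This form is locally $d(i_{v}\sigma)$ for some $v\in J\otimes T_{X}$, and we correct the lift by $v$.

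\textit{Step 2}: $\mathscr{S}$ is a torsor under $J\otimes(\OO_{L}/\C)$. For $F\in J\otimes\OO_{X}$, the automorphism $1+\xi_{F}$ of $\OO_{X_{A'}}$ is symplectic, so it acts on $\mathscr{S}$. It fixes a lift if and only if $F_{|L}$ is locally constant. We have to show that this action is locally transitive.

In case (T), the charts of two lifts differ modulo $J$ by a symplectic automorphism of $(X,L)\times\Spec A$ which is the identity modulo $\mm_{A}$. Its logarithm is $\xi_{H}$, where $H\in\mm_{A}\otimes I$. Lifting $H$ to $\mm_{A'}\otimes I$, we can modify one of the two charts, without changing the corresponding lift, so that the charts agree modulo $J$. They then differ by some $1+\xi_{F}$.

In case (N), take a standard chart of the first lift. The second lift has equations
$$x_{a}y_{a}=\tau'_{a}+g_{a},\qquad x_{b}=g_{b},$$
where $g_{a},g_{b}\in J\otimes\OO_{L}$. On its smooth locus, $\lambda$ restricts to $\sum\tau'_{a}\omega_{a}+\eta$ plus an exact form, where $\eta:=\sum g_{a}\omega_{a}+\sum g_{b}dy_{b}$. The second lift is Lagrangian, so $\eta$ is closed. It has the same parameters as the first one, so $\eta$ has zero periods along the $\gamma_{a}$. By Lemma \ref{lem:logpoincare} we have locally $\eta=dF$ on $L_{\reg}$, for some $F\in J\otimes\OO_{X}$. This means that $\xi_{F}(x_{a}y_{a})=g_{a}$ and $\xi_{F}(x_{b})=g_{b}$ on $L$. Hence $1-\xi_{F}$ sends the first ideal to the second one.

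\textit{Step 3}: reduction to $H^{2}(L,\C)$. A global lift exists if and only if the class $o\in J\otimes H^{1}(L,\OO_{L}/\C)$ of $\mathscr{S}$ is zero. As $L$ has Du Bois singularities, the coboundary
$$\partial:H^{1}(L,\OO_{L}/\C)\longrightarrow H^{2}(L,\C)$$
is injective. It remains to see that $\partial o$ is, up to sign, the difference of the two sides of (\ref{eq:period}).

\textit{Step 4}: computation of $\partial o$. Take a fine enough cover by standard charts $U_{\alpha}$ of local lifts $L_{\alpha}$, with ideals $I_{\alpha}$ and primitives $\lambda_{\alpha}$. On the overlaps choose functions $F_{\alpha\beta}\in J\otimes\OO_{X}$ and $h_{\alpha\beta}\in\OO_{X_{A'}}$ such that, writing $\xi_{\alpha\beta}$ for the Hamiltonian field of $F_{\alpha\beta}$,
$$I_{\beta}=(1+\xi_{\alpha\beta})I_{\alpha},\qquad\lambda_{\alpha}-\lambda_{\beta}=dh_{\alpha\beta}.$$
Choose also logarithms of the transition functions of the $\TT_{j}$, and put
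$$G_{\alpha\beta}:=\sum_{j}t'_{j}\log(w_{\alpha,j}/w_{\beta,j}).$$
This is a function on $X_{A'}$ near each point of $L_{\reg}\cap U_{\alpha}\cap U_{\beta}$. For a cochain $h$ we write $\delta h=h_{\alpha\beta}+h_{\beta\gamma}-h_{\alpha\gamma}$. Then $\delta F$, $\delta h$ and $\delta G$ are cocycles of constants on $L$, and they represent $\partial o$, $\iota^{*}[\sigma_{A'}]$ and $2\pi i\sum t'_{j}c_{1}(\TT_{j})$ respectively.

Applying $1+\xi_{\alpha\beta}$ to the chart $U_{\alpha}$ we get a standard chart of $L_{\beta}$. By Cartan's formula its primitive is
$$\lambda_{\alpha}+d\big(F_{\alpha\beta}+\lambda_{\alpha}(\xi_{\alpha\beta})\big).$$
The functions $t'_{j}\log w_{\alpha,j}$ do not change, since $t'_{j}J=0$. Consider
$$g_{\alpha\beta}:=h_{\alpha\beta}+F_{\alpha\beta}+\lambda_{\alpha}(\xi_{\alpha\beta})-G_{\alpha\beta}.$$
By (\ref{eq:lambda2}), its restriction to $L_{\beta}^{\reg}$ has zero differential. By point 3 of Lemma \ref{lem:compare}, this restriction extends to a section of $\OO_{L_{\beta}}$. So it is a locally constant function $c_{\alpha\beta}$ on the whole of $L\cap U_{\alpha}\cap U_{\beta}$.

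Let us work near a smooth point of $L$ in a triple overlap. As $g_{\alpha\beta}-c_{\alpha\beta}\in I_{\beta}$, its image under $1+\xi_{\beta\gamma}$ lies in $I_{\gamma}$. All the terms of $g_{\alpha\beta}$ except $h_{\alpha\beta}$ have coefficients in $\mm_{A'}$, and are killed by $\xi_{\beta\gamma}$. Hence on $L_{\gamma}$ we have
$$c_{\alpha\beta}=g_{\alpha\beta}+(\lambda_{\alpha}-\lambda_{\beta})(\xi_{\beta\gamma}),\qquad c_{\beta\gamma}=g_{\beta\gamma},\qquad c_{\alpha\gamma}=g_{\alpha\gamma}.$$
Adding the first two equations and subtracting the third one, we get
$$\delta c=\delta h+\delta F-\delta G+\lambda_{\alpha}(\xi_{\delta F}).$$
The function $\delta F$ is locally constant on $L$, so $\xi_{\delta F}$ is tangent to $L$. It has coefficients in $J$, and $\lambda_{\alpha}$ restricts to zero on $L_{\reg}$ modulo $\mm_{A'}$. The last term is therefore zero, and
$$\partial o=2\pi i\sum_{j}t'_{j}\,c_{1}(\TT_{j})-\iota^{*}[\sigma_{A'}].\qedhere$$
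\end{proof}

Let $P$ be the germ defined in Theorem \ref{thm:main}. In case (T) it is $\{s\,|\,\nu^{*}[\sigma_{s}]=0\}$.

\begin{lem}
\label{lem:P}The subspace $V_{L}$ is of type $(1,1)$, the map $s\mapsto\nu^{*}[\sigma_{s}]$ is a submersion $\Def(X)\longrightarrow V_{L}$, and $P$ is smooth. Moreover, equation (\ref{eq:period}) holds if and only if the corresponding $A'-$point of $\Def(X)\times\C^{r}$ lies in $P$.
\end{lem}

\begin{proof}
The map $\nu^{*}$ kills $[\sigma]$ and $[\overline{\sigma}]$, so that $V_{L}=\nu^{*}H^{1,1}(X)$. By the local Torelli theorem, $[\sigma]$ and the first derivatives of $[\sigma_{s}]$ span $F^{1}H^{2}(X,\C)$. This proves the first two assertions. It also shows that $P$ is a fibre of a submersion onto $V_{L}+\langle[\Delta_{1}],\dots,[\Delta_{r}]\rangle$, hence it is smooth.

As $L$ is projective, each $c_{1}(\TT_{j})$ is a difference of classes pulled back from projective spaces. So $\iota^{*}H^{2}(X,\Q)$ and the $c_{1}(\TT_{j})$ span a Hodge substructure of $H^{2}(L,\Q)$ which is pure of weight two. The kernel of $H^{2}(L,\Q)\longrightarrow H^{2}(\widetilde{L},\Q)$ is $W_{1}H^{2}(L,\Q)$ by \cite{De}, so it meets this substructure trivially. Thus (\ref{eq:period}) is equivalent to its pull-back to $\widetilde{L}$.
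\end{proof}

\subsection{First order deformations}

A deformation of $L$ as a subspace is not Lagrangian by definition. The next result shows that to first order it is so, and more.

\begin{prop}
\label{prop:first}Suppose that $\mm_{A}^{2}=0$, and let $L_{A}\subseteq X_{A}$ be a flat deformation of $L$. Then $L_{A}$ is standard in each of the following situations:
\begin{enumerate}
 \item we are in case (T), and $L_{A}$ is locally trivial;
 \item we are in case (T), and $L$ has rational singularities;
 \item we are in case (N).
\end{enumerate}
\end{prop}

\begin{proof}
Choose local symplectic trivializations of $X_{A}$. The transition maps are $1+\xi_{F_{\alpha\beta}}$ with $F_{\alpha\beta}\in\mm_{A}\otimes\OO_{X}$, and $\delta F$ defines a class $e\in\mm_{A}\otimes H^{2}(X,\C)$. In each trivialization $L_{A}$ is given by a section of $\mm_{A}\otimes\mathscr{H}om(I,\OO_{L})$. As $L$ is reduced, this section is determined by its restriction to $L_{\reg}$, which $\sigma$ turns into a $1-$form $\eta_{\alpha}$. Up to a sign, $\eta_{\alpha}-\eta_{\beta}=dF_{\alpha\beta}$. Hence the $d\eta_{\alpha}$ glue to a $2-$form $\theta$ on $L_{\reg}$.

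In situation 1, the normal field comes locally from $T_{X}$, so that $\eta_{\alpha}$ is the restriction of a holomorphic form on $X$. In situation 2, it extends holomorphically to $\widetilde{L}$ by \cite{KS}: on a space with rational singularities, every holomorphic form on the smooth locus extends to any resolution. In these two situations we put $D:=\emptyset$. In situation 3, the form $\eta_{\alpha}$ has logarithmic poles along the normal crossing divisor $D:=\nu^{-1}(\Sing(L))$.

So in every situation $\theta\in\mm_{A}\otimes H^{0}(\widetilde{L},\Omega^{2}_{\widetilde{L}}(\log D))$, and its class on $\widetilde{L}\setminus D$ is, up to sign, the restriction of $e$. By \cite{De}, the logarithmic $2-$forms inject into $F^{2}H^{2}(\widetilde{L}\setminus D,\C)$. By Lemma \ref{lem:P}, the image of $H^{2}(X,\C)$ in $H^{2}(\widetilde{L}\setminus D,\C)$ is a Hodge substructure of type $(1,1)$, which meets $F^{2}$ trivially. Therefore $\theta=0$, and the $\eta_{\alpha}$ are closed.

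In situation 1, Lemma \ref{lem:poincare} gives locally $\eta_{\alpha}=df$ with $f\in\mm_{A}\otimes\OO_{L}$. The same is true in situation 2, since $\nu_{*}\OO_{\widetilde{L}}=\OO_{L}$, and since $R^{1}\nu_{*}\OO_{\widetilde{L}}=0$ implies $R^{1}\nu_{*}\C=0$ by the exponential sequence. In situation 3, Lemma \ref{lem:logpoincare} gives $\eta_{\alpha}=df+\sum c_{a}\omega_{a}$ with $c_{a}\in\mm_{A}$. We remove the term $df$ by a Hamiltonian change of trivialization, and we are left with a standard chart.
\end{proof}

\subsection{Proof of Theorems \ref{thm:db} and \ref{thm:main}}

\begin{proof}
Let $\DD'$ be $\DD^{lt}$ in situation 1 of Proposition \ref{prop:first}, and $\DD$ in situations 2 and 3. Let $R$ be its complete local ring. Write $R$ as a quotient of a power series ring $B$ such that $R/\mm_{R}^{2}=B/\mm_{B}^{2}$.

\textit{Step 1}: $\DD'$ is smooth. By Proposition \ref{prop:obs} and Lemma \ref{lem:P}, a standard deformation over $A$ defines an $A-$point of $P$, and every lift of this point to $A'$ comes from a standard lift. As $P$ is smooth, standard deformations can always be lifted.

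The universal deformation over $R/\mm_{R}^{2}$ is standard by Proposition \ref{prop:first}. Lifting it successively over the rings $B/\mm_{B}^{N}$, we get a homomorphism $R\longrightarrow B$ which is the identity modulo the squares of the maximal ideals. The composition $B\longrightarrow R\longrightarrow B$ is then an automorphism, so that $R\simeq B$. Hence $\DD'$ is smooth, and its universal deformation is standard over every Artin subspace.

If $L$ has rational singularities, this shows that $\DD^{lt}$ contains all the infinitesimal neighborhoods of $[L]$ in $\DD$. So $\DD=\DD^{lt}$.

\textit{Step 2}: the map to $P$. For each $j$ choose a node $a$ belonging to $Z_{j}$, at a point $p$, and a holomorphic family of primitives of the $\sigma_{s}$ near $p$. The loop $\gamma_{a}$ lies in $L_{\reg}$, so it deforms to the nearby subvarieties. These are Lagrangian by Step 1, and the period of the primitive along the loop, divided by $2\pi i$, is a holomorphic function $t_{j}$ on $\DD'$. By (\ref{eq:lambda}), on every Artin subspace it is the $j-$th parameter.

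We get a holomorphic map $\DD'\longrightarrow P$, which is formally smooth by Step 1, hence a submersion. By Step 2 of the proof of Proposition \ref{prop:obs}, the kernel of its differential is
$$H^{0}(L,\OO_{L}/\C)=\ker\big(H^{1}(L,\C)\longrightarrow H^{1}(L,\OO_{L})\big),$$
whose dimension is $q(L)$. By Lemma \ref{lem:P}, the projection of $P$ to $\Def(X)$ is a submersion onto
$$\{s\,|\,\nu^{*}[\sigma_{s}]\in V_{L}\cap\langle[\Delta_{1}],\dots,[\Delta_{r}]\rangle\},$$
and this is a submanifold of the required codimension. This proves Theorem \ref{thm:db}, and points 1 and 3 of Theorem \ref{thm:main}.

\textit{Step 3}: the singularities of the nearby subvarieties, in case (N). Let $\Sigma$ be the relative singular locus of the universal subspace over $\DD$, defined by the $n-$th Fitting ideal of the sheaf of relative differentials. In a standard chart at a point $p$, this ideal is $\prod_{a}(x_{a},y_{a})$, where $a$ runs over the nodes at $p$. It contains $\prod_{a}\tau_{a}$.

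Suppose that every component of $Z$ is two-sided. Then a fixed monomial in the $t_{j}$ lies in the ideal of $\Sigma$ at $p$, modulo every power of the maximal ideal of $\DD$. By Krull's intersection theorem, it lies in that ideal. As $L$ is compact, the nearby subvarieties with $t_{1}\cdots t_{r}\neq 0$ are smooth.

Conversely, take any component of $Z$. Let $\tau$ be the corresponding function $t_{j}$ if the component is two-sided, and $\tau:=0$ otherwise. Choose a point of this component which is the only node at its image $p\in L$. Over an Artin subspace $\Spec A$ of $\DD$, the germ $(\Sigma,p)$ is isomorphic to $\Spec(A/\tau)\times(\C^{n-1},0)$. Hence $(\Sigma,p)$ is smooth over the subgerm $\{\tau=0\}$ of $\DD$, and maps onto it. All the subvarieties parameterized by this subgerm are then singular.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
The germ of the Douady space of $X$ is the fibre of $\DD$ over $s=0$. By Theorem \ref{thm:main} it is smooth, of relative dimension $q(L)$, over the linear space $\{t\,|\,\sum t_{j}[\Delta_{j}]=0\}$. By Lemma \ref{lem:P}, the image of $P$ in $\C^{r}$ is the germ of the linear space $\{t\,|\,\sum t_{j}[\Delta_{j}]\in V_{L}\}$. Now apply point 2 of Theorem \ref{thm:main}.
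\end{proof}

\subsection{An application and some examples}

By \cite{GLR}, \cite{HW} and \cite{Ma2}, a Lagrangian torus in $X$ is a fibre of a Lagrangian fibration. The smoothing theorem of \cite{HLL} is used there to extend this result to degenerate tori of corank one. In the same way, Theorem \ref{thm:main} gives a statement with no restriction on the number of nodes.

\begin{cor}
Let $L\subseteq X$ be a connected Lagrangian subvariety which is a semi-log canonical local complete intersection with trivial normal bundle. Then $L$ is the support of a fibre of a Lagrangian fibration of $X$.
\end{cor}

\begin{proof}
Let $a$ be a node at $p$. There is a global section of the normal bundle whose coefficient of $\omega_{a}$ does not vanish at $p$, hence a first order deformation of $L$ in $X$ with $\tau_{a}\neq 0$. So every component of $Z$ is two-sided, and no $t_{j}$ vanishes identically on the Douady space of $X$. Therefore $L$ is smoothable in $X$.

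As the Douady space is smooth, its tangent vectors also trivialize the normal bundles of the nearby subvarieties. A smoothing of $L$ then has trivial cotangent bundle, so it is a torus, and it is a fibre of a Lagrangian fibration $f$. The cycle $L$ is homologous to this fibre, so it has degree zero with respect to $f^{*}\kappa'\cdot\kappa^{n-1}$, where $\kappa'$ and $\kappa$ are K\"ahler classes on the base and on $X$. Hence $f$ is constant on $L$. Finally, $f$ is equidimensional by \cite{Ma1} and its base is normal, so all its fibres support effective cycles of the same class $[L]$. It follows that $L$ is a whole fibre.
\end{proof}

\begin{exa}
Let $C$ be a smooth rational curve on a K3 surface $S$, and $X=S^{[2]}$. Consider the plane $C^{(2)}$, and the surface $\mathbb{P}(T_{S|C})\simeq\mathbb{F}_{4}$ of the non-reduced subschemes supported on $C$. Their union $L$ is a Lagrangian surface with normal crossings. The double curve is a conic $Q$ in the plane, and the negative section $e$ of $\mathbb{F}_{4}$. Hence $r=1$, $\Delta_{1}=Q-e$ and $q(L)=0$.

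The group $H_{2}(\widetilde{L},\Q)$ has rank three, and the kernel of its map to $H_{2}(X,\Q)$ is spanned by $[Q]-[e]$. The degree of $\Delta_{1}$ on this class is $Q^{2}+e^{2}=4-4=0$. So $\dim V_{L}=2$ and $0\neq[\Delta_{1}]\in V_{L}$. We conclude that $L$ is rigid in $X$, and that it deforms locally trivially in codimension two in $\Def(X)$. As a subvariety it deforms along a hypersurface of $\Def(X)$, and over a general point of this hypersurface it becomes smooth.
\end{exa}

\begin{rem}
\label{rem:cusp}The Du Bois hypothesis cannot be dropped from Theorem \ref{thm:db}. Let $L$ be a cuspidal fibre of an elliptic K3 surface. Then $\dim V_{L}=1$, but a general deformation of the surface preserving the class of $L$ has only nodal singular fibres. So the image of $\DD^{lt}$ has codimension at least two.

Our results do not decide whether the whole germ $\DD$ is smooth for every Lagrangian local complete intersection, or for every Lagrangian subvariety with Du Bois singularities.
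\end{rem}

\end{document}
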